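\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\NTC}{\mathrm{NTC}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\LK}{L_{K(1)}}

\title{The $p$-adic unit disk modulo $(p,v_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
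Let $A$ be smooth of relative dimension $d$ over a perfectoid ring. Elmanto and Riggenbach proved that $\NTC(A;\Z_p)$ agrees with its $K(1)$-localization in degrees at least $d$. In this note we give a short proof which treats all perfectoid bases at once. The point is that, modulo $(p,v_1)$, this spectrum is the fibre of a triangular map between two direct sums. The same argument sharpens their estimate for the $K$-theory of the $p$-adic unit disk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of a Quillen--Lichtenbaum theorem for the affine line over a perfectoid base. For a ring $A$, put
\[
\NTC(A;\Z_p):=\fib\bigl(\TC(A[t];\Z_p)\xrightarrow{\,t\mapsto 0\,}\TC(A;\Z_p)\bigr).
\]
When $A$ is $p$-complete, this spectrum is closely tied to the $K$-theory of the unit disk $A\langle t\rangle:=A[t]^\wedge_p$. Riggenbach \cite{Rig} studied it for perfectoid rings and found that it is the same as its $K(1)$-localization in nonnegative degrees. Elmanto and Riggenbach \cite[Theorem 1.1]{ER} extended this to smooth algebras, in a range better than the general estimates for $\TC$ would suggest. We prove their theorem in the following form.\footnote{A spectrum is $k$-truncated if its homotopy vanishes above degree $k$. A map is $k$-truncated if its fibre is; equivalently, it is injective on $\pi_{k+1}$ and bijective on $\pi_i$ for $i>k+1$.}

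\begin{theorem}\label{thm:main}
Let $A$ be the $p$-completion of a smooth algebra of relative dimension at most $d$ over a perfectoid ring $R$.
\begin{enumerate}
\item The map $\NTC(A;\Z_p)\to\LK\NTC(A;\Z_p)$ is $(d-1)$-truncated and bijective on $\pi_d$.
\item If $R$ is $p$-torsion free, this map is $(d-2)$-truncated.
\item For every $R$, the map $K(A\langle t\rangle,(t);\Z_p)\to\LK K(A\langle t\rangle,(t);\Z_p)$ is $(d-2)$-truncated. In particular it is $(d-1)$-truncated and bijective on $\pi_d$.
\end{enumerate}
\end{theorem}

The first sentence of (3) is slightly stronger than the statement in \cite{ER}. As there, (1) and (2) also hold for schemes; see Theorem~\ref{thm:body}.

\subsection{Methods}
The proof in \cite{ER} writes $\mathrm{NTC}^-$ and $\mathrm{NTP}$ as completed direct sums, and then separates three cases. In characteristic $p$ the completion is just $p$-adic. For $p$-torsion free $R$, one adjoins roots of unity by flat descent, inverts a Bott element, and removes the completion with a fracture square. General $R$ is reached by excision. Each case is done first for polynomial rings and then for smooth algebras, the passage resting on prismatic cohomology.

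We replace these steps with three observations.
\begin{enumerate}
\item There is no need to identify the $K(1)$-localization or its fibre. A bound on $\NTC$ modulo $(p,v_1)$ gives the theorem, with no loss of degrees.
\item Over every perfectoid ring, $v_1$ is a unit multiple of $\xi^p$ in $\mathrm{TP}_*/p$. So modulo $(p,v_1)$ the completions disappear, whatever the characteristic of $R$.
\item The ideal $\sqrt{pR}$ is always $p$-torsion free. Running the same argument relative to this ideal gives both the surjectivity on $\pi_d$ and part (3).
\end{enumerate}
Thus we use no flat descent, excision, motivic filtration or prismatic cohomology, and we quote no result of \cite{ER} or \cite{Rig}.

Several ideas are borrowed. The use of the weight decomposition, the reduction modulo the B\"okstedt element to handle direct sums, and the triangular shape of $\varphi-\can$ come from \cite{Rig,ER}. Proving Quillen--Lichtenbaum statements by bounding $\TC$ modulo a finite complex is the method of \cite{AR,HW}, and its link with the Segal conjecture is developed in \cite{Mat,HW,Mao}. The relation between $v_1$ and $\xi$ is known; compare \cite[Construction 2.7]{BM} and \cite[\S2]{Mao}. So is the Segal conjecture for smooth algebras \cite{Hes,Mat,ER,Mao}. We prove both, the second by Hesselholt's route through polynomial rings and \'etale maps, which \cite{ER} also follows.

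\subsection{Notation}\label{ssec:notation}
We fix a prime $p$ and a perfectoid ring $R$, and write $T:=\THH(R;\Z_p)$. The circle group is $\TT$. As in \cite{CMM}, $K$ denotes connective $K$-theory. We use the following standard facts.
\begin{enumerate}
\item[(a)] Let $Y$ be a bounded below cyclotomic spectrum with Frobenius $\varphi\colon Y\to Y^{tC_p}$. The natural map $Y^{t\TT}\to(Y^{tC_p})^{h\TT}$ is a $p$-completion, and $\TC(Y;\Z_p)$ is the fibre of $\varphi^{h\TT}-\can\colon (Y^{h\TT})^\wedge_p\to (Y^{t\TT})^\wedge_p$. Moreover $Y^{tC_p}$ is unchanged by $p$-completing $Y$ \cite[Corollary 1.5, Lemmas I.2.9 and II.4.2]{NS}.

\item[(b)] Write $R=\Ainf/\xi$. The ring $\Ainf$ is $p$-torsion free and $(p,\xi)$-complete, and $\phi(\xi)$ is a nonzerodivisor congruent to $\xi^p$ modulo $p$. By \cite[\S6.1--6.2]{BMS},
\begin{gather*}
\pi_*T=R[u],\qquad \pi_*T^{h\TT}=\Ainf[u,v]/(uv-\xi),\\
\pi_*T^{t\TT}=\Ainf[\sigma^{\pm1}],\qquad \pi_*T^{tC_p}=\pi_*T^{t\TT}/\phi(\xi),
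\end{gather*}
where $|u|=|\sigma|=2$, $|v|=-2$ and $\can(u)=\xi\sigma$. The Frobenius induces $T[1/u]\simeq T^{tC_p}$. A map of perfectoid rings sends $u$ to a generator of $\pi_2\THH(-;\Z_p)$.

\item[(c)] The class $u$ acts equivariantly on any $T$-module $M$ with $\TT$-action, and (b) gives $(M/u)^{tG}\simeq M^{tG}/\xi$ for $G=C_p$ or $\TT$. For an $R$-algebra $A$, the natural map induces $\THH(A;\Z_p)/u\simeq\HH(A/R;\Z_p)$ \cite[Theorem 6.7]{BMS}. If $A$ is smooth, then $\pi_j\HH(A/R)=\Omega^j_{A/R}$ by the Hochschild--Kostant--Rosenberg theorem.

\item[(d)] Let $\alpha\colon\Sigma^q\Sph/p\to\Sph/p$ be the Adams map, with $q=2p-2$ for odd $p$ and $q=8$ for $p=2$. We write $V$ for its cofibre; ``modulo $(p,v_1)$'' means after tensoring with $V$. For any spectrum $Z$ we have $(\LK Z)/p\simeq(Z/p)[\alpha^{-1}]$ \cite[\S4]{Bou}. If $E$ is a complex oriented ring spectrum with $p$-torsion free homotopy, then $\alpha$ acts on $\pi_*(E/p)$ by a power of $v_1$, up to a unit.
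\end{enumerate}

\section{Some preliminaries modulo \texorpdfstring{$(p,v_1)$}{(p,v1)}}

In this section we explain why it suffices to work modulo $(p,v_1)$, and what is gained by doing so.

\begin{lemma}\label{lem:nak}
Let $f\colon\Sigma^rM\to M$ be a map of spectra with $r\ge0$ and $M[f^{-1}]=0$. If $M/f$ is $(k+r+1)$-truncated, then $M$ is $k$-truncated.
\end{lemma}
\begin{proof}
For $i>k$, the kernel of $f\colon\pi_iM\to\pi_{i+r}M$ is a quotient of $\pi_{i+r+1}(M/f)=0$. Hence $\pi_iM$ injects into $\pi_iM[f^{-1}]=0$.
\end{proof}

\begin{corollary}\label{cor:test}
If $Z$ is $p$-complete and $V\otimes Z$ is $(k+q+1)$-truncated, then $Z\to\LK Z$ is $k$-truncated.
\end{corollary}
\begin{proof}
Let $F$ be the fibre. By (d), $(F/p)[\alpha^{-1}]=0$ and $V\otimes F\simeq V\otimes Z$. So $F/p$ is $k$-truncated by Lemma~\ref{lem:nak}. For $i>k$ the group $\pi_iF$ is then $p$-divisible and derived $p$-complete, hence zero.
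\end{proof}

\begin{lemma}\label{lem:v1}
We have $T^{tC_p}[1/\xi]/p=0$ and $V\otimes T^{t\TT}[1/\xi]=0$. The same therefore holds for all modules over these two rings, respectively.
\end{lemma}
\begin{proof}
The first claim holds because $\xi^p$ is divisible by $p$ in $\Ainf/\phi(\xi)$. For the second, it suffices by (d) to show that $v_1$ is a unit multiple of $\xi^p$ in $\pi_*T^{t\TT}/p$.

The ring $E=T^{h\TT}$ is even, so we may choose a complex orientation $x\in E^2(B\TT)$. Let $e_n\in\pi_{-2}E$ be the Euler class of the character $z\mapsto z^n$, that is, the image of the $n$-series $[n](x)$ under the $E$-algebra map $E^{B\TT}\to T^{h\TT}=E$. The Gysin sequence gives $T^{t\TT}/e_n\simeq T^{tC_n}$. Taking $n=1$ and $n=p$, we see that in $\pi_*T^{t\TT}$ the class $e_1$ is a unit and $e_p$ is a unit multiple of $\phi(\xi)$.

Modulo $p$, the series $[p](x)$ is a power series in $x^p$ which begins with $v_1x^p$. Hence
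\[
e_p\equiv v_1e_1^p+c\,e_1^{2p}\pmod p\qquad\text{for some }c\in\pi_{4p-2}E=\Ainf\cdot u^{2p-1}.
\]
Now pass to $\pi_*T^{t\TT}/p$. There $e_p$ is a unit multiple of $\xi^p$, while $c$ is divisible by $\xi^{2p-1}$ and so by $\xi^{p+1}$. Since $\xi$ lies in the Jacobson radical of $\Ainf$, the difference $v_1e_1^p$ is a unit multiple of $\xi^p$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $M=\bigoplus_nM_n$ be a sum of $T$-modules with $\TT$-action, and suppose that the spectra $M_n/(p,u)$ are uniformly bounded above. Then $\bigoplus_nM_n^{tC_p}\to M^{tC_p}$ is an equivalence modulo $p$, and
\[
\textstyle\bigoplus_nM_n^{t\TT}\to M^{t\TT},\qquad\bigoplus_nM_n^{h\TT}\to M^{h\TT}
\]
are equivalences after tensoring with $V$.
\end{lemma}
\begin{proof}
Let $G=C_p$ or $\TT$, and let $Q$ be the cofibre of $\bigoplus_nM_n^{tG}\to M^{tG}$. Homotopy orbits commute with all sums. Homotopy fixed points commute with uniformly bounded above sums, since $BG$ has finite skeleta. Applying this to the $M_n/(p,u)$ and using (c), we get $Q/(p,\xi)=0$. Thus $Q\to Q[1/\xi]$ is an equivalence modulo $p$, and Lemma~\ref{lem:v1} gives both claims about Tate constructions. The claim about fixed points follows from the norm sequence.
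\end{proof}

\section{The Segal conjecture}

By a \emph{cyclotomic $T$-module} we mean a bounded below $T$-module $X$ in cyclotomic spectra. Put
\[
\Phi(X):=\fib(\varphi\colon X\to X^{tC_p}).
\]
This is a $T$-module, where $T$ acts on $X^{tC_p}$ through $\varphi$. For this action $u$ is invertible on $X^{tC_p}$, so
\begin{equation}\label{eq:phi}
\Phi(X)/u\simeq X/u.
\end{equation}
We say that $X$ \emph{satisfies the Segal conjecture} if $\Phi(X)[1/u]/p=0$. In this section we verify this for smooth algebras, after recalling the effect of adjoining a variable.

\subsection{The weight decomposition}
Recall from \cite[\S IV.3]{NS} that $\THH(\Sph[t])\simeq\Sph\oplus\bigoplus_{n\ge1}\Sigma^\infty_+\TT/C_n$, with Frobenius induced by the homeomorphisms $\TT/C_n\cong(\TT/C_{pn})^{C_p}$. A cyclotomic $T$-module $X$ therefore gives a splitting of cyclotomic $T$-modules
\[
X\otimes\THH(\Sph[t])\simeq X\oplus Y,\qquad Y=\bigoplus_{n\ge1}Y_n,\qquad Y_n=X\otimes(\TT/C_n)_+ .
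\]
The Frobenius of $Y$ restricts to equivariant maps $\varphi_n\colon Y_n\to Y_{pn}^{tC_p}$. The next lemma is standard; compare \cite[Lemma 2]{HN}.

\begin{lemma}\label{lem:weights}
If $p\nmid n$, then $Y_n^{tC_p}=0$. For every $n$, the fibre of $\varphi_n$ is the $T$-module $\Phi(X)\otimes(\TT/C_n)_+$.
\end{lemma}
\begin{proof}
If $p\nmid n$, then $\TT/C_n$ is a finite free $C_p$-complex, which gives the first claim. The map $\varphi_n$ is the composite
\[
X\otimes(\TT/C_n)_+\xrightarrow{\varphi\otimes\mathrm{id}}X^{tC_p}\otimes(\TT/C_n)_+\cong X^{tC_p}\otimes(\TT/C_{pn})_+\longrightarrow\bigl(X\otimes(\TT/C_{pn})_+\bigr)^{tC_p}.
\]
The last arrow is an equivalence because $\TT/C_{pn}$ is a finite complex with trivial $C_p$-action.
\end{proof}

\subsection{Smooth algebras}
We abbreviate $\Phi(\THH(A;\Z_p))$ to $\Phi(A)$.

\begin{proposition}\label{prop:segal}
If $A$ is a smooth $R$-algebra, then $\THH(A;\Z_p)$ satisfies the Segal conjecture.
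\end{proposition}
\begin{proof}
For $A=R$ this is (b). For any smooth $A$, the spectrum $\THH(A;\Z_p)/(p,u)$ is bounded by (c), so Lemmas~\ref{lem:sum} and~\ref{lem:weights} give
\[
\Phi(A[t])/p\simeq\Phi(A)/p\ \oplus\ \bigoplus_{n\ge1}\Phi(A)/p\otimes(\TT/C_n)_+ .
\]
The case of polynomial rings follows by induction.

In general $\Phi(A)$ is an $A$-module through the nonequivariant map $A\to\THH(A)$, and $A$ is Zariski locally \'etale over a polynomial ring. It is therefore enough to show that $B\otimes_A\Phi(A)\to\Phi(B)$ is an equivalence modulo $p$ for every \'etale map $A\to B$ of smooth $R$-algebras. As $B\otimes_A\THH(A)\simeq\THH(B)$ \cite[\S3.2]{GH}, we must treat the map
\[
B\otimes_A\THH(A)^{tC_p}\to\THH(B)^{tC_p}.
\]
It is $T^{tC_p}$-linear, so by Lemma~\ref{lem:v1} we need only show that it is an equivalence modulo $\xi$. By (c) it then becomes $B\otimes_A\HH(A/R)^{tC_p}\to\HH(B/R)^{tC_p}$. The Postnikov towers of $\HH(A/R)$ and $\HH(B/R)$ are finite, which reduces us to the maps
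\begin{equation}\label{eq:etale}
B\otimes_A(\Omega^j_{A/R})^{tC_p}\to(\Omega^j_{B/R})^{tC_p},
\end{equation}
where $C_p$ acts trivially.

Each homotopy group of $(\Omega^j_{A/R})^{tC_p}$ is one of the $A/p$-modules $N=\Omega^j_{A/R}/p$ or $N=\Omega^j_{A/R}[p]$. An element $a\in A$ acts on it by $a^p$, because $A\to\THH(A)^{tC_p}\to A^{tC_p}$ is the Tate-valued Frobenius \cite[Example IV.1.2, Corollary IV.2.4]{NS}. On homotopy groups, \eqref{eq:etale} is thus the natural map $B\otimes_AF_*N\to F_*(B\otimes_AN)$, where $F_*$ is restriction along Frobenius. This is bijective, since the relative Frobenius of the \'etale map $A/p\to B/p$ is an isomorphism \cite[Tag 0EBS]{Stacks}.
\end{proof}

\section{Quillen--Lichtenbaum for NTC}

In this section we prove parts (1) and (2) of Theorem~\ref{thm:main}. There are two steps:
\begin{enumerate}
\item Proposition~\ref{prop:key} gives an estimate for any cyclotomic $T$-module which satisfies the Segal conjecture;
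\item Theorem~\ref{thm:body} applies it to $\THH(A;\Z_p)$, and to $\THH$ relative to the ideal $\sqrt{pR}$.
\end{enumerate}

\subsection{The case of cyclotomic modules}
With $X$ and $Y$ as above, put $\NTC(X):=\TC(Y;\Z_p)$. This is exact in $X$. Since $\THH(A[t])\simeq\THH(A)\otimes\THH(\Sph[t])$, it sends $\THH(A;\Z_p)$ to $\NTC(A;\Z_p)$.

\begin{proposition}\label{prop:key}
Let $X$ be a cyclotomic $T$-module which satisfies the Segal conjecture, and suppose that $X/(p,u)$ is $m$-truncated. Then $\NTC(X)\to\LK\NTC(X)$ is $(m-2)$-truncated.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:test}, it suffices to show that $V\otimes\NTC(X)$ is $\ell$-truncated, where $\ell=(m-2)+q+1$.

Put $H_n=V\otimes Y_n^{h\TT}$ and $P_n=V\otimes Y_n^{t\TT}\simeq V\otimes(Y_n^{tC_p})^{h\TT}$. By Lemma~\ref{lem:weights}, $P_n=0$ unless $p\mid n$. The spectra $Y_n/(p,u)$ are all $(m+1)$-truncated, so (a) and Lemma~\ref{lem:sum} give
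\begin{equation}\label{eq:tri}
V\otimes\NTC(X)\simeq\fib\Bigl(\varphi^{h\TT}-\can\colon\bigoplus_{n\ge1}H_n\to\bigoplus_{n\ge1}P_{pn}\Bigr).
\end{equation}

By \eqref{eq:phi} and Lemma~\ref{lem:nak}, $\Phi(X)/p$ is $(m-3)$-truncated. As $\TT/C_n$ is a circle, Lemma~\ref{lem:weights} shows that $\varphi_n/p$ is $(m-2)$-truncated, and so $V\otimes\varphi_n$ is $\ell$-truncated. Homotopy fixed points preserve this bound. Hence each map $\varphi_n^{h\TT}\colon H_n\to P_{pn}$ is injective on $\pi_{\ell+1}$ and bijective on higher homotopy groups.

Filter the homotopy groups of the two sums in \eqref{eq:tri} by the partial sums over $n\le N$. The map $\can$ sends $H_n$ to $P_n$, which is either zero or the summand of index $n/p<n$. So $\varphi^{h\TT}-\can$ respects the filtrations and induces the maps $\varphi_n^{h\TT}$ on graded pieces. The filtrations begin at zero and are exhaustive. Therefore $\varphi^{h\TT}-\can$ is also injective on $\pi_{\ell+1}$ and bijective on higher homotopy groups, as required.
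\end{proof}

\begin{remark}
The positivity of the weights is what makes the range so good. It makes $\can$ strictly triangular, so that subtracting it from the Frobenius costs nothing. This fails in weight zero, that is, for $\TC(X;\Z_p)$ itself.
\end{remark}

\subsection{Smooth schemes}
Let $J=\sqrt{pR}$ and $\bar R=R/J$. The ring $\bar R$ is reduced with surjective Frobenius, so it is perfect and in particular perfectoid. The ideal $J$ is $p$-torsion free. Indeed, if $x^N\in pR$ and $px=0$, then $x^{N+1}=0$, and perfectoid rings are reduced \cite[\S2.1.3]{CS}. We use a bar for base change to $\bar R$, and put
\[
\NTC(S,\bar S;\Z_p):=\fib\bigl(\NTC(S;\Z_p)\to\NTC(\bar S;\Z_p)\bigr).
\]

\begin{theorem}\label{thm:body}
Let $S$ be a quasi-compact quasi-separated smooth $R$-scheme of relative dimension at most $d$.
\begin{enumerate}
\item[(i)] The map $\NTC(S;\Z_p)\to\LK\NTC(S;\Z_p)$ is $(d-1)$-truncated. It is $(d-2)$-truncated if $R$ is $p$-torsion free.
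\item[(ii)] The map $\NTC(S,\bar S;\Z_p)\to\LK\NTC(S,\bar S;\Z_p)$ is $(d-2)$-truncated.
\item[(iii)] The map in \textup{(i)} is bijective on $\pi_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
All terms satisfy the Zariski Mayer--Vietoris property, and $k$-truncated spectra are closed under finite limits. For (i) and (ii) we may therefore take $S=\operatorname{Spec}A$. Consider the cyclotomic $T$-modules
\[
X_R=\THH(A;\Z_p),\qquad X_J=\fib\bigl(\THH(A;\Z_p)\to\THH(\bar A;\Z_p)\bigr).
\]
Both satisfy the Segal conjecture, by Proposition~\ref{prop:segal} applied over $R$ and over $\bar R$. By (c) and the equivalence $\HH(\bar A/\bar R)\simeq\HH(A/R)\otimes_R\bar R$, for $I=R$ or $J$ we have
\[
X_I/(p,u)\simeq\bigl(\HH(A/R)\otimes_RI\bigr)/p .
\]
The modules $\Omega^j_{A/R}$ are flat over $R$ and vanish for $j>d$. So this spectrum is $(d+1)$-truncated, and it is $d$-truncated when $I$ is $p$-torsion free. Proposition~\ref{prop:key} now gives (i) and (ii).

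For (iii), injectivity is part of (i). The spectrum $\NTC(\bar S;\Z_p)$ is a module over $K(\F_p;\Z_p)\simeq\Z_p$, so its $K(1)$-localization vanishes. Hence the composite
\[
\NTC(S,\bar S;\Z_p)\to\NTC(S;\Z_p)\to\LK\NTC(S;\Z_p)
\]
is identified with the map in (ii). It is bijective on $\pi_d$, so the second arrow is surjective on $\pi_d$.
\end{proof}

A smooth $R$-algebra has bounded $p$-power torsion, so its $p$-completion is also its derived $p$-completion. The functor $\TC(-;\Z_p)$ is insensitive to the latter. Thus Theorem~\ref{thm:body} contains parts (1) and (2) of Theorem~\ref{thm:main}.

\section{Application: \texorpdfstring{$K$}{K}-theory of the \texorpdfstring{$p$}{p}-adic unit disk}

It remains to pass to $K$-theory. Part (3) of Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:body}(ii) and the next lemma, which uses the same two inputs as \cite[\S5]{ER}.

\begin{lemma}
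For $A$ as in Theorem~\ref{thm:main}, the cyclotomic trace induces an equivalence
\[
K(A\langle t\rangle,(t);\Z_p)\simeq\NTC(A,\bar A;\Z_p).
\]
\end{lemma}
\begin{proof}
For a henselian pair $(B,I)$, the trace $K(B,I;\Z_p)\to\TC(B,I;\Z_p)$ is an equivalence \cite[Theorem A]{CMM}. The rings $A\langle t\rangle$ and $A$ are $p$-complete, hence henselian along the ideals generated by $J$. The quotients are $\bar A[t]$ and $\bar A$. Taking fibres along $t\mapsto0$, we obtain
\[
\fib\bigl(K(A\langle t\rangle,(t);\Z_p)\to K(\bar A[t],(t);\Z_p)\bigr)\simeq\NTC(A,\bar A;\Z_p).
\]
Finally $K(\bar A[t],(t))=0$, because $K$-theory is homotopy invariant on smooth algebras over a perfect $\F_p$-algebra \cite[Theorem 1.5(1)]{AMM}.
\end{proof}

\begin{remark}
For $d\ge1$, the last sentence of Theorem~\ref{thm:main}(3) also holds for nonconnective $K$-theory. Indeed, the $p$-completed cofibre of the map from connective to nonconnective $K$-theory is $0$-truncated, and hence $K(1)$-acyclic. So the localization map stays $(d-1)$-truncated and surjective on $\pi_d$.
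\end{remark}

\end{document}
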